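\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wght}{wght}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}

\title[Cartan Prolongations and Normal Cartan Connections]{Cartan Prolongations of Rank 2 Distributions and Normal Cartan Connections: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

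\begin{abstract}
Let $D$ be a bracket generating rank $2$ distribution with $5$-dimensional cube on a manifold of dimension $n>5$. Day, Doubrov, and Zelenko proved that after $n-5$ Cartan prolongations the Tanaka symbol at a generic point no longer depends on $D$, and that exactly one further prolongation is needed before Tanaka--Morimoto theory provides a normal Cartan connection. We give a short proof of this theorem. Both symbols are read off from one bracket identity in the standard chart of the prolongation. The generic maximality of class and the identification of the $(n-4)$th prolongation with the symplectification of $D$, on which the original proof depends, become consequences of the same computation.
\end{abstract}
\maketitle

\section{Introduction}

B.~Doubrov and I.~Zelenko showed in 2009 \cite{DZ} how to attach a canonical frame to a rank $2$ distribution $D$ on an $n$-dimensional manifold (a $(2,n)$ distribution), whatever its Tanaka symbol. Their {\it symplectification procedure} uses abnormal extremals to pass from $D$ to a rank $2$ distribution $\Symp(D)$ on a manifold of dimension $2n-4$. It requires a condition called {\it maximality of class}. N.~Day and Zelenko \cite{DayZ} later proved that this condition holds at generic points whenever $D$ is bracket generating and has $5$-dimensional cube.

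Building on both works, Day, Doubrov, and Zelenko \cite{DDZ} related $\Symp(D)$ to the iterated Cartan prolongations $\pr^kD$ and determined when Tanaka--Morimoto theory applies to these. We collect their results in one statement. The graded Lie algebras $\fs^{k,n}$ are defined in section \ref{secSymbols}, and ``at a generic point'' means ``on an open dense set.''

\begin{theorem}[Day--Doubrov--Zelenko]\label{main}
Let $D$ be a bracket generating $(2,n)$ distribution with $5$-dimensional cube, $n\geq5$.
\begin{enumerate}
\item For $k=n-5$ and $k=n-4$, the Tanaka symbol of $\pr^kD$ at a generic point is $\fs^{k,n}$. For $0\le k<n-5$ the symbol depends on $D$; it is $\fs^{k,n}$ if $D$ has constant symbol $\fs^{0,n}$.
\item $\Symp(D)$ is equivalent to the restriction of $\pr^{n-4}D$ to an open dense set.
\item For $n>5$, the symbol $\fs^{n-4,n}$ has universal prolongation $\mathfrak{gl}_2(\R)\ltimes\mathfrak{heis}_{2n-5}$ and admits a linear invariant normalization condition. Thus $\Symp(D)$ carries a canonical normal Cartan connection.
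\item For $n>5$ and $0\le k\le n-5$, the symbol $\fs^{k,n}$ admits no linear invariant normalization condition.
\end{enumerate}
\end{theorem}

Item (2) is stated in \cite{DDZ} as a local equivalence. When $n=5$, the algebras $\fs^{0,5}$ and $\fs^{1,5}$ are the negative parts of two gradings of $G_2$, and both have normal Cartan connections by the classical theory \cite{Tanaka79,Yamaguchi}.

The proof in \cite{DDZ} reaches item (1) through the cotangent bundle. It starts from the theorem of \cite{DayZ} and finds the symbol of $\Symp(D)$ from the involutivity conditions of \cite{DZ}. It then proves item (2) by separating abnormal extremal trajectories by their jets, and finally deprolongs once. For items (3) and (4), it obtains the universal prolongations of all the $\fs^{k,n}$ from the description in \cite{DZ} of the maximally symmetric $(2,n)$ distribution.

The proof given here uses none of these results. It has three ingredients.
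\begin{enumerate}
\item[(i)] In the standard chart of $\pr^kD$, the Jacobi identity gives exact formulas for the brackets we need (Lemma \ref{brackets}). They show in a few lines that an explicit list of vector fields is generically a frame (Lemma \ref{frame}). The symbols of $\pr^{n-5}D$ and $\pr^{n-4}D$, and the equivalence with $\Symp(D)$, are read off from this frame.
\item[(ii)] Only one universal prolongation is needed, and the Leibniz rule determines it directly.
\item[(iii)] The obstruction in item (4) lies in weight $1$, where two derivations of the symbol detect it.
\end{enumerate}
Apart from the basic facts that enter the definitions, we quote only the general theorem that turns a normalization condition into a Cartan connection (Theorem \ref{TM}).

Several ideas are borrowed. The fields $Z_a$, $a\ge0$, used below are the columns of the Silverman--Meadows controllability matrix \cite{SM} of a linearized control system, whose rank for generic controls was studied by Sontag \cite{Sontag} and Coron \cite{Coron}. The recursion in Lemma \ref{brackets} is familiar from the theory of singular controls, and the vanishing brackets it produces correspond to the involutivity conditions of \cite{DZ}. As in \cite{DayZ}, the plan for Lemma \ref{frame} is to show that a flag which stops growing contradicts bracket generation. Proposition \ref{existence} is Morimoto's argument \cite{Morimoto} with the inner product of \cite{DDZ}. Proposition \ref{nonexistence} modifies the eigenspace argument of \cite{DDZ}.

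Section 2 fixes the definitions. Section 3 proves item (1), section 4 proves item (2), and section 5 proves items (3) and (4). The comparison of $\pr^{n-5}D$ with $\pr^{n-4}D$, which is \cite[Proposition 1.1]{DDZ}, needs only sections \ref{secFrame}, \ref{secUnif}, and 5.

\section{Preliminaries}

\subsection{Tanaka Symbols and Their Prolongations}\label{secSymbols}
The {\it weak derived flag} of a distribution $D$ on $M$ is given by $D^0=0$, $D^{-1}=D$, and $D^{-j-1}=D^{-j}+[D,D^{-j}]$; the {\it cube} of $D$ is $D^{-3}$. At a point $q$ near which these have constant ranks, the bracket of vector fields makes $\fm=\bigoplus_{j\ge1} D^{-j}(q)/D^{1-j}(q)$ a graded Lie algebra generated by $\fm_{-1}$, the {\it Tanaka symbol}.

The {\it universal prolongation} $\fg=\bigoplus_p\fg_p$ of $\fm$ \cite{Tanaka70} is the largest graded Lie algebra with negative part $\fm$ in which no nonzero element of $\fg^0=\bigoplus_{p\ge0}\fg_p$ commutes with $\fm_{-1}$. An element of $\fg_p$, $p\geq 0$, is thus a derivation $\fm\to\fg$ of weight $p$, determined by its values on $\fm_{-1}$. In particular, $\fg_0$ is the Lie algebra of the group $G_0$ of graded automorphisms of $\fm$.

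\begin{definition}
For $0\le k\le n-4$, the graded Lie algebra $\fs^{k,n}$ has basis $x,e_{-k},\dots,e_{n-3},\eta$, nontrivial brackets
\begin{equation}\label{model}
[x,e_a]=e_{a+1}\quad(-k\le a<n-3),\qquad [e_a,e_{1-a}]=(-1)^a\eta\quad(-k\le a\le k+1),
\end{equation}
and weights $\wght(x)=-1$, $\wght(e_a)=-(a+k+1)$, $\wght(\eta)=-(2k+3)$.
\end{definition}

In the notation of \cite{DDZ}, $x=X$ and $e_a=\ve_{a+n-3}$, and $\eta$ is the same up to sign.

\subsection{Normalization Conditions}
Let $C^r=\bigwedge^r\fm^*\otimes\fg$. Write $C^r_w$ for its part of weight $w$, and $C^r_+=\bigoplus_{w>0}C^r_w$. The identification $\fm=\fg/\fg^0$ makes $C^r$ a $\fg^0$-module. The coboundary map $\partial:C^1\to C^2$,
\[
\partial\phi(\xi,\zeta)=[\xi,\phi(\zeta)]-[\zeta,\phi(\xi)]-\phi([\xi,\zeta]),
\]
preserves weights. It commutes with $G_0$ and with the natural action of $\fm$ on cochains.

\begin{definition}
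A {\it linear invariant normalization condition} for $\fm$ is a graded $\fg^0$-invariant subspace $\mathcal N$ such that $C^2_+=\mathcal N\oplus\partial C^1_+$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.10.1]{Morimoto}, \cite[Theorem 4.12]{Cap}}]\label{TM}
Suppose that $\fg$ is finite dimensional and that the normalization condition $\mathcal N$ is invariant under $G^0=G_0\exp(\bigoplus_{p>0}\fg_p)$. Then every distribution of constant symbol $\fm$ underlies a regular Cartan connection of type $(\fg,G^0)$ with curvature in $\mathcal N$. This connection, called normal, is unique up to isomorphism.
\end{theorem}

\subsection{Cartan Prolongations in Coordinates}
The {\it Cartan prolongation} of a rank $2$ distribution $D$ (see \cite{BH}) is the distribution $\pr D$ on $M_1=\mathbb PD$ whose plane at a line $\ell\subset D(q)$ consists of the vectors projecting into $\ell$. Iteration gives $\pr^kD$ on a manifold $M_k$ of dimension $n+k$. An immersed curve tangent to $D$ is prolonged to $M_1$ by taking its tangent lines, and so on to $M_k$.

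Let $(X_1,X_2)$ be a frame of $D$ over $U\subseteq M$. Parametrizing lines by $\ell=\langle X_1+u_1X_2\rangle$, we have $\pr D=\langle X_1+u_1X_2,\partial_{u_1}\rangle$. After $k$ such steps we obtain the {\it standard chart} $U\times\R^k$, which is open and dense in the part of $M_k$ over $U$. On it, define
\begin{gather*}
X=X_1+u_1X_2+u_2\partial_{u_1}+\dots+u_k\partial_{u_{k-1}},\qquad W=[X_2,[X_1,X_2]],\\
Z_{-j}=(-1)^j\partial_{u_j}\quad(1\le j\le k),\qquad Z_a=(\ad X)^aX_2\quad(a\ge0).
\end{gather*}
For $k=0$ we set $u_1=0$, so that $X=X_1$. Writing $\Delta=\pr^kD$, we have
\begin{equation}\label{shift}
\Delta=\langle X,Z_{-k}\rangle,\qquad [X,Z_a]=Z_{a+1}\quad\text{for all }a\ge-k.
\end{equation}
The fields $Z_a$ with $a\ge0$ have no $\partial_u$-components. The first three are $Z_0=X_2$, $Z_1=[X_1,X_2]$, and $Z_2=[X_1,Z_1]+u_1W$. Hence, for every value of $u$,
\begin{equation}\label{cube}
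D^{-3}=\langle X_1,Z_0,Z_1,Z_2,W\rangle.
\end{equation}
By \eqref{shift}, the fields $X_1$, $X_2$, and $\partial_{u_j}$ are sections of $\Delta^{-k-1}$, so $\Delta$ is bracket generating if $D$ is.

\section{The Tanaka Symbols of Iterated Cartan Prolongations}

In this section and the next, $D$ is as in Theorem \ref{main}, and we work in a standard chart.

\subsection{An Adapted Frame}\label{secFrame}

\begin{lemma}\label{brackets}
We have $[Z_a,W]=0$ for $a<0$, and for all $a,b\ge-k$,
\[
[Z_a,Z_b]=\begin{cases}
0&\text{if }a+b\le0,\\
(-1)^a\,W&\text{if }a+b=1,\\
(-1)^a(1-a)\,[X,W]&\text{if }a+b=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
The $Z_a$ with $a<0$ commute with each other, and with $Z_0$ and $W$, which do not depend on $u$. Also $[Z_0,Z_1]=W$. This gives the first claim, and the formula for $b-a\in\{0,1\}$. By the Jacobi identity,
\begin{equation}\label{recursion}
[Z_a,Z_b]=\big[X,[Z_a,Z_{b-1}]\big]-[Z_{a+1},Z_{b-1}]\qquad(b\geq a+2),
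\end{equation}
so the formula follows for $a\le b$ by induction on $b-a$. Both of its sides are skew-symmetric in $a,b$.
\end{proof}

In particular, $[Z_{-k},Z_b]$ vanishes for $b\le k$ and equals $(-1)^kW$ for $b=k+1$. With \eqref{shift}, this gives
\begin{equation}\label{flag}
\Delta^{-j}=\langle X,Z_{-k},\dots,Z_{j-k-1}\rangle\quad(1\le j\le2k+2),\qquad
\Delta^{-2k-3}=\langle X,Z_{-k},\dots,Z_{k+2},W\rangle.
\end{equation}

\begin{lemma}\label{frame}
If $k\ge n-5$, then $(X,Z_{-k},\dots,Z_{n-3},W)$ is a frame on an open dense subset of the chart.
\end{lemma}

\begin{proof}
Let $\Omega_i$ be the open set where $X,Z_{-k},\dots,Z_i,W$ are linearly independent. By \eqref{cube}, $\Omega_2$ is the whole chart. It suffices to show that $\Omega_{i+1}$ is dense in $\Omega_i$ for $2\le i\le n-4$. If it is not, then on some nonempty open set the distribution
\[
F=\langle X,Z_{-k},\dots,Z_i,W\rangle
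\]
has constant rank $k+i+3<\dim M_k$ and contains $Z_{i+1}$.

Note that $-k\le1-i<0$. For $-k\le a\le 1-i$, Lemma \ref{brackets} and \eqref{shift} show that $\ad Z_a$ maps each of the displayed generators into $F$, so $[Z_a,F]\subseteq F$. Taking $a=1-i$, we find that $F$ contains
\[
[Z_{1-i},Z_{i+1}]=\pm i\,[X,W].
\]
As $F$ contains both $Z_{i+1}$ and $[X,W]$, we get $[X,F]\subseteq F$. Taking $a=-k$, we also have $[Z_{-k},F]\subseteq F$. Thus $\Delta\subseteq F$ and $[\Delta,F]\subseteq F$, which is impossible because $\Delta$ is bracket generating.
\end{proof}

\subsection{Unification of the Symbols}\label{secUnif}

\begin{prop}\label{unification}
Let $k=n-5$ or $k=n-4$. Wherever the fields of Lemma \ref{frame} form a frame, the Tanaka symbol of $\pr^kD$ is $\fs^{k,n}$.
\end{prop}

\begin{proof}
Since $n-3\le k+2$, formula \eqref{flag} shows that $\Delta^{-2k-3}=TM_k$. It also shows that the frame induces a basis of the symbol in which $X,Z_a,W$ have the weights of $x,e_a,\eta$. Every bracket of weight below $-2k-3$ vanishes in the symbol. So $W$ is central there and $[Z_a,Z_b]=0$ for $a+b\ge2$. For $a+b\le1$, the bracket $[Z_a,Z_b]$ agrees with \eqref{model} by Lemma \ref{brackets}. In view of \eqref{shift}, the only relation left to check is $[X,Z_{n-3}]=0$.

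If $k=n-5$, this bracket has weight $-2k-4$ and therefore vanishes. If $k=n-4$, write $Z_{k+2}\equiv fW$ modulo $\Delta^{-2k-2}$ and replace $X$ by
\[
C=X-(-1)^kfZ_{-k}.
\]
Lemma \ref{brackets} gives
\begin{equation}\label{Crel}
[C,Z_a]\equiv Z_{a+1}\pmod{Z_{-k}}\quad\text{for }a\le k,\qquad [C,Z_{k+1}]\equiv0\pmod{\Delta^{-2k-2}},
\end{equation}
which are the required relations.
\end{proof}

\subsection{Lower Cartan Prolongations}

\begin{prop}\label{lower}
If $D$ has constant symbol $\fs^{0,n}$ and $1\le k\le n-5$, then $\pr^kD$ has symbol $\fs^{k,n}$ at a generic point.
\end{prop}

\begin{proof}
Let $P^j$ be the module of $u$-dependent sections of $D^{-j}$, viewed as vector fields on the chart, with $P^j=0$ for $j\le0$. Then $[X,P^j]\subseteq P^{j+1}$ and $[P^i,P^j]\subseteq P^{i+j}$. Hence $Z_a\in P^{a+1}$ for $a\ge0$, and the induction \eqref{recursion} gives $[Z_a,Z_b]\in P^{a+b+2}$ for all $a,b\ge -k$.

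For $a\geq 0$, the class of $Z_a$ in the symbol of $D$ is $(\ad\xi)^aX_2$, where $\xi=X_1+u_1X_2$. By \eqref{model}, it is nonzero for all $a\le n-3$ unless $\xi\in\langle e_0\rangle$, which excludes at most one value of $u_1$ over each point of $U$. The components of $\fs^{0,n}$ of weight below $-3$ have dimension at most one. So by \eqref{cube}, on an open dense set, $(X_1,Z_0,\dots,Z_j,W)$ is a basis of $P^{j+1}$ for every $2\le j\le n-3$.

Give the frame $(X,Z_{-k},\dots,Z_{n-3},W)$ the weights of the basis of $\fs^{k,n}$, and let $Q^j$ be spanned by its members of weight at least $-j$. Since $k\ge1$, we have $P^{s+2}\subseteq Q^{s+2k+1}$ for $s\ge2$. Therefore
\[
[Z_a,Z_b]\in Q^{a+b+2k+1}\quad(a+b\ge2),\qquad [X,W]\in Q^{2k+3},\qquad [Z_a,W]\in Q^{a+2k+3}\quad(a\ge0).
\]
Also $[X,Z_{n-3}]\in TM_k=Q^{n+k-2}$. Each of these brackets involves only weights greater than the sum of the weights of its arguments. The other brackets are given by \eqref{shift} and Lemma \ref{brackets}, so the frame satisfies the relations of $\fs^{k,n}$ up to terms of higher weight. As $\fs^{k,n}$ is generated in weight $-1$, it follows that $\Delta^{-j}=Q^j$ and that the symbol is $\fs^{k,n}$.
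\end{proof}

The next example is the one proposed in \cite{DDZ}.

\begin{prop}\label{example}
Let $0\le k\le n-6$, and let $D$ be the distribution of the Monge equation $z''=(y^{(r)})^2$, where $r=n-4$. Then the symbol of $\pr^kD$ at a generic point is not $\fs^{k,n}$.
\end{prop}

\begin{proof}
Here $X_1=\partial_t+\sum_{i<r}y_{i+1}\partial_{y_i}+z_1\partial_{z_0}+y_r^2\partial_{z_1}$ and $X_2=\partial_{y_r}$. Thus $W=-2\partial_{z_1}$ and $[X,W]=2\partial_{z_0}$, and modulo these two fields $Z_a\equiv(-1)^a\partial_{y_{r-a}}$ for $0\le a\le r$. So $(X,Z_{-k},\dots,Z_r,W,[X,W])$ is a frame. In particular, $D$ is bracket generating with $5$-dimensional cube.

Since $k+2\le r$, formula \eqref{flag} shows that $Z_{k+2},W$ form a basis of the symbol in weight $-2k-3$, and that $[X,W]\ne0$ in the symbol. Moreover, $[Z_{-k},W]=0$ and $[Z_{-k},Z_{k+2}]=\pm(k+1)[X,W]$. Hence no nonzero element of weight $-2k-3$ is central, whereas $\eta$ is central in $\fs^{k,n}$.
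\end{proof}

\section{Recovering the Symplectification}

\subsection{The Definition of $\Symp(D)$}
We follow \cite{DZ,DDZ}. Let $\pi:\mathcal M\to M$ be the bundle of hyperplanes $\lambda\subset T_qM$ that contain $D^{-2}(q)$ but not $D^{-3}(q)$. It has dimension $2n-4$ and carries the hyperplane distribution $\mathcal H(\lambda)=\pi_*^{-1}(\lambda)$. If $\mathcal H=\ker\theta$ locally, then the {\it Levi form} $d\theta|_{\mathcal H}$ is well defined up to scale. Its kernel is a line distribution $\mathcal C$, and $\pi_*\mathcal C(\lambda)$ is a line in $D$. The integral curves of $\mathcal C$ are the {\it regular abnormal extremals}. Put
\[
\mathcal J^{(0)}=\pi_*^{-1}D,\qquad \mathcal J^{(i+1)}=\mathcal J^{(i)}+[\mathcal C,\mathcal J^{(i)}],\qquad
\mathcal R_D=\{\lambda:\mathcal J^{(n-3)}(\lambda)=\mathcal H(\lambda)\}.
\]
One says that $D$ has {\it maximal class} at the points of $\pi(\mathcal R_D)$. The distribution $\Symp(D)$ on $\mathcal R_D$ is the skew complement of $\mathcal J^{(n-4)}$ in $\mathcal H$.

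\subsection{The Equivalence}
Let $k=n-4$, and let $\Omega\subseteq M_k$ be the union, over all standard charts, of the sets where the fields of Lemma \ref{frame} form a frame. It is open and dense. As in \cite{DDZ}, define $\psi:\mathcal M\to M_k$ by projecting the abnormal extremal starting at $\lambda$ to $M$ and taking the initial point of its $k$th prolongation. Locally, choose the frame of $D$ and a section $B$ of $\mathcal C$ so that $\pi_*B=X_1+wX_2$, with $w$ a function on $\mathcal M$. Then in the standard chart
\begin{equation}\label{psi}
\psi=(\pi,\,w,\,Bw,\,\dots,\,B^{k-1}w).
\end{equation}

\begin{prop}\label{equivalence}
The map $\psi$ restricts to a diffeomorphism $\mathcal R_D\to\Omega$ that takes $\Symp(D)$ to $\pr^{n-4}D$.
\end{prop}

\begin{proof}
We construct the inverse. For $p\in\Omega$, let
\[
\Phi(p)=\langle X_1,Z_0,\dots,Z_{k+1}\rangle_p
\]
be the projection to $M$ of $\Delta^{-2k-2}(p)$. This hyperplane contains $D^{-2}$ but not $W$, so $\Phi$ maps $\Omega$ to $\mathcal M$. By construction $\Phi_*^{-1}\mathcal H=\Delta^{-2k-2}$. Hence the Levi form of $\Delta^{-2k-2}$ is the pullback of that of $\mathcal H$.

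By \eqref{Crel}, $C$ lies in the kernel of this form. By Lemma \ref{brackets}, its matrix on $Z_{-k},\dots,Z_{k+1}$ vanishes above the antidiagonal and has nonzero entries on it. So the kernel is exactly $\langle C\rangle$, and the skew complement of $\Delta^{-2k-1}$ is $\langle C,Z_{-k}\rangle=\Delta$. A vector killed by $\Phi_*$ lies in this kernel and is vertical over $M$, so it is zero. As the dimensions agree, $\Phi$ is a local diffeomorphism, and it takes $\langle C\rangle$ to $\mathcal C$.

By \eqref{flag}, $\Phi$ takes $\Delta^{-k-1}$ to $\mathcal J^{(0)}$. By \eqref{Crel}, it then takes $\Delta^{-k-1-i}$ to $\mathcal J^{(i)}$ for $i\le k+1$. The case $i=k+1$ gives $\Phi(\Omega)\subseteq\mathcal R_D$, and the case $i=k$ gives $\Phi_*\Delta=\Symp(D)$. Choosing $B=\Phi_*C$ in \eqref{psi} shows that $\psi\circ\Phi=\mathrm{id}$.

It remains to prove that $\Phi$ is onto $\mathcal R_D$. For $0\le a\le k+1$, choose local vector fields $S_a$ on $\mathcal M$ with $\pi_*S_a=Z_a\circ\psi$. By \eqref{psi}, $\psi_*B\equiv X$ modulo $\partial_{u_k}$. For $a\le k$, the field $Z_a$ does not depend on $u_k$ by Lemma \ref{brackets}. Differentiating components in coordinates on $M$, we therefore get
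\[
\pi_*[B,S_a]=B(Z_a\circ\psi)-S_a(X_1+wX_2)=Z_{a+1}\circ\psi-(S_aw)X_2\qquad(a\le k).
\]
Likewise $\pi_*[B,S]=-(Sw)X_2$ for vertical $S$. So $\mathcal J^{(k+1)}$ is spanned by $B,S_0,\dots,S_{k+1}$ and the vertical fields. For $\lambda\in\mathcal R_D$, this means that $\lambda=\langle X_1,Z_0,\dots,Z_{k+1}\rangle_{\psi(\lambda)}$. Since $\lambda$ does not contain $D^{-3}$, \eqref{cube} gives $W\notin\lambda$. Thus $\psi(\lambda)\in\Omega$ and $\lambda=\Phi(\psi(\lambda))$.
\end{proof}

\begin{remark}
Since $\Omega$ projects onto an open dense subset of $M$, we have also recovered the theorem of \cite{DayZ} that $D$ has maximal class at a generic point.
\end{remark}

\section{Existence and Nonexistence of Invariant Normalization Conditions}

From now on $n>5$.

\begin{lemma}\label{line}
For $\fm=\fs^{k,n}$, the group $G_0$, and hence $\fg_0$, preserves the line $\langle e_{-k}\rangle$.
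\end{lemma}

\begin{proof}
The map $\ad e_{-k}$ has rank $2$, while $\ad(x+te_{-k})$ has rank at least $n-3+k\ge3$ for all $t\in\R$.
\end{proof}

\subsection{Existence for $k=n-4$}
Let $\fm=\fs^{n-4,n}$ and $N=2n-6$. Put $\ve_i=e_{i-n+3}$ for $1\le i\le N$ and $\ve_0=\ve_{N+1}=0$. Then $\ve_i$ has weight $-i$, and $V=\langle\ve_1,\dots,\ve_N\rangle$ together with $\eta$ spans $\mathfrak{heis}_{2n-5}$. Let $\mathfrak{gl}_2(\R)=\langle x,h,y,E\rangle$, where $(x,h,y)$ is the standard $\mathfrak{sl}_2$-triple and $E$ is central. It acts on $\mathfrak{heis}_{2n-5}$ by the derivations
\[
x\ve_i=\ve_{i+1},\qquad h\ve_i=(2i-N-1)\ve_i,\qquad y\ve_{i+1}=i(N-i)\ve_i,\qquad E\ve_i=\ve_i,
\]
with $E\eta=2\eta$ and $x\eta=h\eta=y\eta=0$. Give $h$ and $E$ weight $0$ and $y$ weight $1$. Then $\fa=\mathfrak{gl}_2(\R)\ltimes\mathfrak{heis}_{2n-5}$ is a graded Lie algebra with negative part $\fm$.

\begin{lemma}\label{prolongation}
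The universal prolongation $\fg$ of $\fs^{n-4,n}$ is $\fa$, and $G_0$ acts on it diagonally in the basis $x,h,y,E,\ve_i,\eta$.
\end{lemma}

\begin{proof}
No nonzero element of $\langle h,E,y\rangle$ commutes with both $x$ and $\ve_1$, so $\fa\subseteq\fg$. The group $G_0$ preserves $\langle\ve_1\rangle$ by Lemma \ref{line}. It also preserves $\langle x\rangle$, the centralizer of $\fm_{-N}$ in $\fm_{-1}$. Hence $G_0$ is abelian of dimension at most $2$, and $\fg_0=\fa_0$.

Let $p\in\{1,2\}$, assume that $\fg_{p-1}=\fa_{p-1}$, and take $\phi\in\fg_p$. Put $\alpha=\phi(x)$ and $\beta=\phi(\ve_1)$; both lie in $\fa_{p-1}$. Applying the Leibniz rule to $\ve_{j+1}=[x,\ve_j]$ gives
\begin{equation}\label{leibniz}
\phi(\ve_{j+1})=(\ad x)^j\beta+\sum_{i=1}^jx^{j-i}\alpha\,\ve_i\qquad(1\le j\le N).
\end{equation}
Since $(\ad x)^3\beta=0$, we have $\phi(\ve_j)\in V$ for $j\ge4$. For $j=4,5$ we have $[\ve_1,\ve_j]=0$, because $N\ge6$, and so
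\[
\beta\ve_j=-[\ve_1,\phi(\ve_j)]\in V\cap\langle\eta\rangle=0.
\]
An element of $\langle h,E\rangle$ or of $\langle y\rangle$ that kills $\ve_4$ and $\ve_5$ is zero. Thus $\beta=0$, and $\phi$ is determined by $\alpha$.

For $j=N$, formula \eqref{leibniz} now reads $\sum_{i=1}^Nx^{N-i}\alpha\,\ve_i=0$. If $p=1$, this says that $\tr(\alpha|_V)=0$, so $\alpha\in\langle h\rangle$ and $\fg_1=\fa_1$. If $p=2$, then $\alpha=cy$, and it says that $c\sum_{i=1}^{N-1}i(N-i)=0$. So $\fg_2=0$, and $\fg=\fa$. Finally, $G_0$ acts diagonally on $\fg_{-1}$ and trivially on $\fg_0$, and the other nonzero components are lines.
\end{proof}

\begin{prop}\label{existence}
The symbol $\fs^{n-4,n}$ admits a linear normalization condition invariant under $G^0$.
\end{prop}

\begin{proof}
Choose an inner product on $\fg$ for which the basis above is orthogonal, with
\[
|x|^2=|y|^2=1,\qquad |h|^2=2,\qquad |\ve_{i+1}|^2=i(N-i)|\ve_i|^2\quad(1\le i<N).
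\]
Then $\ad y$ is adjoint to $\ad x$. Consequently the action of $y$ on $\fg/\fg^0=\fm$ is adjoint to $\ad x|_\fm$, and the action of $y$ on $C^2$ is adjoint to the natural action of $x\in\fm$. Elements of $G_0$ are diagonal, hence self-adjoint. Since $x$ and $G_0$ commute with $\partial$, they preserve $\partial C^1$. Therefore $y$ and $G_0$ preserve $(\partial C^1)^\perp$. They also preserve $C^2_+$, and components of different weights are orthogonal. So $\mathcal N=C^2_+\cap(\partial C^1)^\perp$ is a graded $G^0$-invariant complement of $\partial C^1_+$ in $C^2_+$.
\end{proof}

\subsection{Nonexistence for $k\le n-5$}

\begin{prop}\label{nonexistence}
For $0\le k\le n-5$, the symbol $\fm=\fs^{k,n}$ admits no linear invariant normalization condition.
\end{prop}

\begin{proof}
In the basis of $\fm$, replace $e_{k+2}$ by $e=(-1)^{k+1}e_{k+2}$. We use two elements of $\fg_0$. The first is the derivation $E$ with eigenvalues $0,1,2$ on $x,e_a,\eta$, respectively. The second is
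\[
v:\quad x\mapsto-e_{-k},\qquad e\mapsto\eta,\qquad\text{all other basis vectors}\mapsto0.
\]
It preserves weights. It is a derivation because it is the restriction of $\ad e_{-k-1}$ to the ideal $\fm$ of $\fs^{k+1,n}$.

We claim that $-2$ is not an eigenvalue of $E$ on $C^1_1=\bigoplus_{j\ge1}\fm_{-j}^*\otimes\fg_{1-j}$. The eigenvalues of $E$ are nonnegative on $\fm$, and by Lemma \ref{line} also on $\fg_0\subseteq\mathfrak{gl}(\fm_{-1})$. On $\fm^*$, only $\eta^*$ has eigenvalue below $-1$. So $-2$ could occur only on $\eta^*\otimes\fg_{-2k-2}=\langle\eta^*\otimes e_{k+1}\rangle$, where the eigenvalue is $-1$. This proves the claim.

Suppose that $\mathcal N$ is a normalization condition. Both summands of $C^2_1=(\mathcal N\cap C^2_1)\oplus\partial C^1_1$ are $E$-invariant. By the claim, $\mathcal N$ contains the whole $(-2)$-eigenspace of $C^2_1$. In particular, it contains
\[
c=e_{-k}^*\wedge\eta^*\otimes e.
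\]
Now $v$ sends the three factors of $c$ to $x^*$, $-e^*$, and $\eta$, and it kills each of these. Hence
\[
v^3c=-6\,x^*\wedge e^*\otimes\eta=-6\,\partial(x^*\otimes v)
\]
is a nonzero element of $\mathcal N\cap\partial C^1_1$, a contradiction.
\end{proof}

\begin{remark}
The argument in the arXiv version of \cite{DDZ} starts from $e_{-k}^*\wedge\eta^*\otimes e_{n-3}$. This cochain equals $\pm c$ when $k=n-5$, but its weight $k+6-n$ is not positive for smaller $k$. The cochain $c$ has weight $1$ for every $k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Item (1) follows from Lemma \ref{frame} and Propositions \ref{unification}, \ref{lower}, and \ref{example}; note that the left-invariant distribution $\fs^{0,n}_{-1}$ on a Lie group with Lie algebra $\fs^{0,n}$ has constant symbol $\fs^{0,n}$. Item (2) is Proposition \ref{equivalence}. Together with Proposition \ref{unification}, it shows that $\Symp(D)$ has constant symbol $\fs^{n-4,n}$. Item (3) then follows from Lemma \ref{prolongation}, Proposition \ref{existence}, and Theorem \ref{TM}. Item (4) is Proposition \ref{nonexistence}.
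\end{proof}

\end{document}
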